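\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\inv}{^{-1}}

\title{An equivariant Toru\'nczyk theorem:\\ Hilbert manifolds with a proper action of a Lie group}
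\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $G$ a second-countable Lie group, Toru\'nczyk's characterization (1981) of Hilbert manifolds is extended to proper $G$-spaces, with any prescribed set of orbit types and any infinite weight.
Namely, a completely metrizable equivariant absolute neighborhood extensor is a manifold modeled on the regular Hilbert representation if and only if equivariant maps into it can be approximated by closed equivariant embeddings.
In the separable case with all orbit types allowed, it suffices to test countable disjoint unions of cocompact spaces.
Moreover, every equivariant homotopy equivalence between these manifolds is homotopic to an equivariant homeomorphism, with control.

The proof is an induction over isotropy groups, driven by a mapping-telescope argument whose loss of control is bounded by an absolute constant.
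Applications include equivariant forms of Henderson's open embedding theorem (1970) and Toru\'nczyk's factor theorem (1974), and a topological classification of Hilbert representations of infinite multiplicity with nonzero fixed vectors, for compact $G$.
\end{abstract}

\section*{Introduction}

Let $G$ be a second-countable Lie group, for example a compact Lie group or a countable discrete group.
It acts on the left of our spaces, with orbit space $X/G$, isotropy groups $G_x$, and fixed set $X^G$.
For an infinite cardinal $\kappa$, the \emph{regular Hilbert representation} of weight $\kappa$ is
\[
\bH ~:=~ L^2(G;\ell_2(\kappa)), \qquad (hv)(g) ~:=~ v(h\inv g),
\]
formed with left Haar measure.
For a conjugation-invariant set $\cF$ of compact subgroups, write $\bE$ for the subspace of nonzero vectors in $\bH$ whose isotropy group belongs to $\cF$.
Our subject is the problem of recognizing $\bE$, and the $G$-spaces locally modeled on it, by topological properties of the action.

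For the trivial group the answer is classical.
Henderson \cite{Henderson} embedded separable Hilbert manifolds as open sets in Hilbert space.
Henderson--Schori \cite{HS} classified Hilbert manifolds by homotopy type, and Ferry \cite{Ferry} added control.
Toru\'nczyk \cite{Tor74} showed that complete ANRs are factors of Hilbert manifolds, and then characterized the manifolds among them by an approximation property \cite{Tor81,Tor85}; see also \cite{BBMW,Sakai}.

The equivariant theory has mainly concerned the Hilbert cube.
Actions that are free off one point were studied by Berstein--West \cite{BW} and West--Wong \cite{WW}, and semifree actions recently by van Mill--West \cite{vMW}.
The work closest to ours is that on manifolds modeled on an equivariant Hilbert cube, by Steinberger--West \cite{SW} for finite groups and by Ageev \cite{Ageev} for compact ones.
The problems of the area are surveyed in \cite{West,Antonyan}.
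In another direction, Palais \cite{Palais60} for compact $G$ and Khan \cite{Khan} for noncompact $G$ constructed universal spaces with prescribed orbit types, whose universal property determines them up to isovariant homotopy.
We know of no earlier characterization of the Hilbert space model up to equivariant homeomorphism, even for the circle group with all orbit types allowed.

We prove that Toru\'nczyk's criterion, read equivariantly, is correct for every $G$, $\cF$, and $\kappa$ (\ref{thm:main}).
The same theorem embeds each $\bE$-manifold as an invariant open subset of $\bE$.
These manifolds are classified by their $G$-homotopy type, in a controlled way (\ref{thm:classify}).
In particular, exactly one absolute extensor has the approximation property, namely $\bE$ itself (\ref{cor:model}).

We use the nonequivariant theorems only on fixed sets, and we do not repeat their proofs.
The statement carried through the induction is that maps with an approximate lifting property can be approximated by homeomorphisms (\ref{thm:near}).
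It is local in the target (\ref{thm:local}), so away from the fixed set it follows from the case of smaller groups.
A version of Mather's telescope trick \cite{Mather} upgrades it to a theorem on controlled homotopy equivalences (\ref{thm:control}).
The control is good enough for the resulting homeomorphism to extend across the fixed set.
Since each step adds only the fixed set, it does not matter that infinitely many orbit types may accumulate at a point.

\section{Preliminaries}

Fix $\kappa$ and $\cF$ as above, and write $\cpt$ for the set of all compact subgroups of $G$.
Put $I := [0,1]$.

\begin{defn}[Palais]
A $G$-space $X$ is \textbf{proper} if it is covered by open sets $O$ such that each point of $X$ has a neighborhood $N$ with $\{g \in G \mid gO \cap N \neq \emptyset\}$ relatively compact \cite{Palais61}.
Write $\cC$ for the class of completely metrizable proper $G$-spaces of weight $\leqslant \kappa$ that have metrizable orbit space and all isotropy groups in $\cF$.
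For a compact subgroup $H$, write $\cC(H)$ for the corresponding class of $H$-spaces, defined by the members of $\cF$ that lie in $H$.
\end{defn}

The class $\cC$ is closed under invariant open subsets, invariant closed subsets, and products with intervals.
If $S \in \cC(H)$, then the \textbf{tube} $G \x_H S$ with \textbf{slice} $S$ is in $\cC$.
Any $G$-space with a $G$-map to $G/H$ is a tube.
By the slice theorem \cite[2.3.1]{Palais61}, each point $x$ of a metrizable proper $G$-space lies in the slice of an open tube with $H = G_x$.
We often use that a compact Lie group is not isomorphic to a proper closed subgroup of itself.

\begin{lem}\label{lem:embed}
Let $W \in \cC$.
There is a closed $G$-embedding $e$ of $W$ into the unit sphere of $\bH$.
Also, any $G$-map from an invariant closed subset of $W$ to $\bH$ extends to a $G$-map $W \to \bH$.
\end{lem}

\begin{proof}
This is the standard use of a cutoff function.
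Since $W/G$ is paracompact, there are open sets $O_i$ as in the definition of properness such that the sets $GO_i$ form a locally finite cover.
Add up nonnegative functions with cozero sets $O_i$, and divide by the integral over $G$.
The result is a continuous $c: W \to [0,\infty)$ with $\int_G c(g\inv w)\,dg = 1$, where the integrand has support in a compact set that can be chosen locally independent of $w$.

Let $j$ be a nonequivariant closed embedding of $W$ in the unit sphere of $\ell_2(\kappa)$, and define
\[
e(w)(g) ~:=~ c(g\inv w)^{1/2}\, j(g\inv w).
\]
Then $e$ is a continuous injective $G$-map with $\|e\|=1$.
If $e(w_i)$ converges, then a subsequence converges almost everywhere, and so at some $g$ where the limit is nonzero.
Along it $j(g\inv w_i)$ converges, hence so does $w_i$.
Thus $e$ is closed.

Given a $G$-map to $\bH$ on an invariant closed subset, let $a$ be a nonequivariant extension to $W$, which exists by Dugundji's theorem.
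Then $w \mapsto \int_G c(g\inv w)\, g\, a(g\inv w)\,dg$ is an equivariant extension.
\end{proof}

So each member of $\cC$ has a complete invariant metric.
\emph{From now on, maps and homotopies are equivariant.
Metrics, real functions, subspaces, and neighborhoods of subspaces are invariant.}
The exceptions are balls $B(y,r)$, neighborhoods of points, and the members of an \textbf{invariant cover}, by which we mean an open cover whose members are permuted by $G$.

\begin{defn}
A \textbf{gauge} on $Y$ is a continuous function $\eps: Y \to (0,1]$.
A map $b': Z \to Y$ is \textbf{$\eps$-close} to $b$ if $d(b'z,bz) < \eps(bz)$ for all $z$.
The map $b$ is \textbf{approximable} by maps of some kind if each gauge $\eps$ admits a map of that kind $\eps$-close to $b$.
A \textbf{near-homeomorphism} is a map approximable by homeomorphisms.
\end{defn}

Each gauge $\eps$ dominates the $1$-Lipschitz gauge $y \mapsto \inf_{y'} (\eps(y') + d(y,y'))$.
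For an invariant cover, half the supremum of those $r \leqslant 1$ with $B(y,r)$ inside a member is a $1$-Lipschitz gauge.
Hence approximability can equally be defined by invariant covers, and it does not depend on the metric.
Similarly, an invariant open neighborhood of the graph of $b$ in $Z \x Y$ contains $\{(z,y) \mid d(y,bz) < \eta(z)\}$ for some gauge $\eta$ on $Z$.

We need Milnor's trick for countable covers, in the form given by Khan \cite[4.4]{Khan}, applied to the orbit space.

\begin{lem}[Milnor]\label{lem:Milnor}
Given a cover of $Z \in \cC$ by open subspaces, there is a countable locally finite cover of $Z$ by open subspaces, each of which is a disjoint union of open subspaces of members of the given cover.
\end{lem}

\begin{defn}
A space $Y \in \cC$ is a \textbf{$\cC$-ANE} if each map to $Y$ from a closed subspace $A$ of any $Z \in \cC$ extends to a neighborhood of $A$.
It is a \textbf{$\cC$-AE} if each such map extends to $Z$.
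\end{defn}

Any $G$-ANR in the usual sense that lies in $\cC$ is a $\cC$-ANE, and open subspaces of $\cC$-ANEs are $\cC$-ANEs.
Two classical arguments of the theory of retracts \cite{Hu} carry over.

\begin{lem}[Hanner]\label{lem:Hanner}
If $Y \in \cC$ is a union of open subspaces $Y_\alpha$ that are $\cC$-ANEs, then $Y$ is a $\cC$-ANE.
\end{lem}

\begin{proof}
Let $a: A \to Y$ with $A$ closed in $Z$.
By Lemma~\ref{lem:Milnor}, there is a locally finite open cover $\{U_n\}_{n \geqslant 1}$ of $Z$, where $U_n$ is a disjoint union of open subspaces $U_{n,\alpha}$ with $a(A \cap U_{n,\alpha}) \subseteq Y_\alpha$.
Choose a closed cover $\{Z_n \subseteq U_n\}$.
Suppose $a$ has been extended over a closed subspace $A_{n-1}$, where $A_0 := A$.
The points of $A_{n-1} \cap Z_n \cap U_{n,\alpha}$ that are not sent into $Y_\alpha$, for varying $\alpha$, form a closed set disjoint from $A$.
Delete from $A_{n-1}$ an open neighborhood of this set that lies in $U_n$ and has closure disjoint from $A$.
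The map on what remains of $A_{n-1} \cap Z_n$ extends to a closed neighborhood in $Z_n$, separately for each $\alpha$.
Adjoin that neighborhood to obtain $A_n$.
The process is locally finite, and its limit is an extension to a neighborhood of $A$.
\end{proof}

\begin{lem}[Borsuk]\label{lem:Borsuk}
Let $Y$ be a $\cC$-ANE, let $A$ be closed in $Z \in \cC$, and let $\Omega$ be an open subspace of $Z \x Y$.
Any map $h: Z \x 0 \cup A \x I \to Y$ with all $(z,h(z,t)) \in \Omega$ extends to $Z \x I$ with the same property.
The extension can be made stationary outside any given neighborhood of $A$.
\end{lem}

\begin{proof}
Extend $h$ to a neighborhood.
As $I$ is compact, the extension is defined and has the stated property on $N \x I$ for a small neighborhood $N$ of $A$.
Take $(z,t) \mapsto h(z,\mu(z)t)$, where $\mu$ is an Urysohn function that equals $1$ on $A$ and has support in $N$.
\end{proof}

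\begin{defn}\label{defn:Tor}
We treat two cases at once.
In the \emph{general case}, a \textbf{test space} is any member of $\cC$.
In the \emph{discrete case}, we assume $\kappa = \aleph_0$ and $\cF = \cpt$, and a \textbf{test space} is a countable disjoint union of members of $\cC$ that have compact orbit space.
A \textbf{Toru\'nczyk $G$-space} is a $\cC$-ANE $X$ such that each map from a test space to $X$ is approximable by closed embeddings.
\end{defn}

In both cases, test spaces are closed under closed subspaces and under $G \x_H (-)$.
The next theorem is all that we use of nonequivariant manifold theory \cite{Tor81,Tor85,Ferry}; a textbook account is \cite{Sakai}.
A map $f: M \to N$ is a \textbf{fine homotopy equivalence} if each open cover $\cV$ of $N$ admits a map $g$ with homotopies $\id \simeq fg$ limited by $\cV$ and $\id \simeq gf$ limited by $f\inv\cV$.

\begin{thm}[Toru\'nczyk, Ferry]\label{thm:classical}
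For the trivial group, in either case of Definition~\ref{defn:Tor}, each Toru\'nczyk space is an $\ell_2(\kappa)$-manifold.
Any fine homotopy equivalence between $\ell_2(\kappa)$-manifolds is a near-homeomorphism.
\end{thm}

\section{The approximation property: existence}

\subsection{The model and stabilization}

A product with $\bH$ can have isotropy groups outside $\cF$, so we stabilize by a subspace of it.

\begin{defn}
Let $Z$ be a member of $\cC$ or a point.
Its \textbf{stabilization} is
\[
Z^\sharp ~:=~ \{ (z,v) \in Z \x \bE \mid G_v \subseteq G_z \}.
\]
A map $f: Z \to Z'$ induces $f^\sharp := f \x \id$.
The stabilization of a point is $\bE$.
\end{defn}

\begin{thm}\label{thm:exist}
Let $Z$ be a $\cC$-ANE or a point.
Then $Z^\sharp \in \cC$.
Any subspace $P$ with $Z^\sharp \subseteq P \subseteq Z \x \bH$ and $P \in \cC$ is a Toru\'nczyk $G$-space, in both cases of Definition~\ref{defn:Tor}.
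If $Z$ is a point, then $P$ is a $\cC$-AE.
\end{thm}

It rests on a general-position lemma.

\begin{lem}\label{lem:perturb}
Let $W \in \cC$, let $u: W \to \bH$ be a map, and let $\eta: W \to I$ be continuous.
There is a map $u': W \to \bH$ with $\|u'-u\| \leqslant \eta$ such that:
\begin{enumerate}
\item[(i)] on $\{\eta > 0\}$ the map $u'$ is injective and nowhere zero, so there $G_{u'w} = G_w$;
\item[(ii)] if $u'(w_i)$ converges and $\inf_i \eta(w_i) > 0$, then $(w_i)$ has a convergent subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bH$ as the orthogonal sum of the images of equivariant linear isometries $J_1, J_2, \ldots: \bH \to \bH$.
Let $P_n$ be the projection onto the first $n$ summands.
For $t \in [n,n+1]$, put
\[
P_t := (n+1-t)P_n + (t-n)P_{n+1} \quad\text{and}\quad L_t := (n+1-t)J_{n+2} + (t-n)J_{n+3}.
\]
The invariant quantity $\|u(w) - P_t u(w)\|$ decreases to $0$ as $t \to \infty$.
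So a partition of unity on the orbit space gives a continuous $\tau: \{\eta>0\} \to [0,\infty)$ with $\|u - P_\tau u\| < \eta/2$.
With $e$ from Lemma~\ref{lem:embed}, define
\[
u' ~:=~ P_\tau u + \tfrac{1}{2}\eta\, L_\tau e \quad\text{on } \{\eta>0\},
\]
and $u' := u$ elsewhere.
Then $\|u'-u\| \leqslant \eta$, so $u'$ is continuous.
If $\eta(w)>0$, the last nonzero component of $u'(w)$ is a positive multiple of some $J_m e(w)$.
It determines $w$, which proves (i).

In (ii), the numbers $\tau(w_i)$ are bounded, since the tails of a convergent sequence in $\bH$ are uniformly small.
Pass to a subsequence on which $\eta(w_i)$ converges and $\tau(w_i)$ converges within one interval $[n,n+1]$.
In one of the summands $n+2$ and $n+3$, the coefficient of $e(w_i)$ has a positive limit.
So $e(w_i)$ converges, and hence $w_i$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Matrix coefficients of $\bH$ vanish at infinity.
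So, for nonzero $v$ and $v'$, the ball $g B(v,\|v\|/4)$ misses $B(v',\|v'\|/4)$ for all $g$ outside a compact set.
Thus $\bH - \{0\}$ is proper, and so is $R := Z \x (\bH-\{0\})$.
An invariant metric on a proper space induces a metric on its orbit space.

Each compact subgroup fixes a point of the separable proper space $L^2(G)-\{0\}$, which is covered by countably many tubes.
A compact Lie group has countably many conjugacy classes of closed subgroups \cite[1.7.27]{Palais60}.
So $G$ has countably many conjugacy classes of compact subgroups.
By the slice theorem, the points of any one orbit type form a locally closed set.
Whether $(z,v) \in R$ lies in $Z^\sharp$ depends only on the orbit types of $v$ and of $(z,v)$.
Hence $R - Z^\sharp$ is an $F_\sigma$-set, and $Z^\sharp \in \cC$.

Let $(a_1,a_2): A \to P$ with $A$ closed in $W \in \cC$.
Extend $a_1$ to an open neighborhood $N$ of $A$, with $N=W$ if $Z$ is a point.
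Extend $a_2$ to $N$ by Lemma~\ref{lem:embed}, and perturb it by Lemma~\ref{lem:perturb} with $\eta := \min\{1,d(\cdot,A)\}$.
The resulting extension sends $N-A$ into $Z^\sharp$.

Finally, let $u = (u_1,u_2): W \to P$, and let $\eps$ be a $1$-Lipschitz gauge on $P$ for the sum metric.
Perturb $u_2$ with $\eta := \frac12 \eps \circ u$.
The map $u' := (u_1,u_2')$ is injective and $\eps$-close to $u$, and $\eps \circ u' \leqslant 3\eta$.
If $u'(w_i)$ converges in $P$, then $\inf_i \eta(w_i)>0$, so a subsequence of $(w_i)$ converges.
Therefore $u'$ is a closed embedding.
\end{proof}

\begin{cor}\label{cor:close}
Each gauge $\eps$ on a $\cC$-ANE $Y$ admits a gauge $\delta$ with the following properties, for all $Z \in \cC$ and $b: Z \to Y$.
\begin{enumerate}
\item[(i)] A map $\delta$-close to $b$ is homotopic to $b$ through maps $\eps$-close to $b$, by a homotopy that is stationary where the two maps agree.
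\item[(ii)] If $A$ is closed in $Z$, then a map $\delta$-close to $b|A$ extends to a map $\eps$-close to $b$, which agrees with $b$ outside any given neighborhood of $A$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:embed}, regard $Y$ as a closed subspace of $\bE$.
There is a retraction $r$ onto $Y$ of a neighborhood of $Y$ in $\bE$.
Choose $\delta$ so that $r$ is defined on $\bE \cap B(y,2\delta(y))$ and sends it into $B(y,\eps(y))$.
Given $b'$ as in (i), perturb the linear homotopy from $b$ to $b'$ by Lemma~\ref{lem:perturb}, with $\eta(z,t) := t(1-t)\|bz-b'z\|$.
The result has values in $\bE$; compose it with $r$.
Part (ii) follows from (i) and Lemma~\ref{lem:Borsuk}.
\end{proof}

\subsection{Open subspaces and slices}

\begin{prop}\label{prop:open}
Any open subspace $U$ of a Toru\'nczyk $G$-space $X$ is a Toru\'nczyk $G$-space.
\end{prop}

\begin{proof}
Let $u: W \to U$ with $W$ a test space, and use complete metrics on $W$ and $X$.
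Let $\eps \leqslant d(\cdot,X-U)$ be a $1$-Lipschitz gauge on $U$.
Put $\psi := \eps \circ u$ and $W_n := \{\psi \geqslant 2^{-n}\}$.
Starting from $u_0 := u$, we construct maps $u_n: W \to X$ and $1$-Lipschitz gauges $\gamma_n$ on $X$ such that each set $W_n \cap u_n\inv B(x,\gamma_n(x))$ has diameter $\leqslant 1/n$ and
\begin{equation}\label{eqn:steps}
d(u_n,u_{n-1}) ~\leqslant~ 2^{-n-2} \min\{ \psi,\ \gamma_1 \circ u_1,\ \ldots,\ \gamma_{n-1} \circ u_{n-1} \}.
\end{equation}
Approximate $u_{n-1}|W_n$ by a closed embedding into $X$.
Extend it to $u_n$ by Corollary~\ref{cor:close}(ii), making no change outside $\{\psi > 2^{-n-1}\}$.
The earlier steps give $\gamma_m \circ u_{n-1} \leqslant 2\gamma_m \circ u_m$ for $m<n$, so a fine enough approximation satisfies \eqref{eqn:steps}.
The gauge $\gamma_n$ exists because $u_n|W_n$ is a closed embedding.

The limit $u'$ of the $u_n$ satisfies $d(u',u) \leqslant \psi/4$, so it has values in $U$ and is $\eps$-close to $u$.
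Also $d(u',u_m) \leqslant \frac14 \gamma_m \circ u_m \leqslant \frac13 \gamma_m \circ u'$.
Suppose $u'(w_i) \to x \in U$.
Then $\inf_i \psi(w_i)>0$, so all $w_i$ lie in $W_m$ once $m$ is large.
For each such $m$, eventually $u_m(w_i) \in B(x,\gamma_m(x))$.
Thus $(w_i)$ is a Cauchy sequence.
It follows that $u'$ is injective and closed.
\end{proof}

Let $H$ be a compact subgroup.
Exponentiating an $H$-invariant complement to its Lie algebra gives a local section $\sigma$ of $G \to G/H$ near the base point, with $\sigma(H)=1$ and $\sigma(hp) = h\sigma(p)h\inv$ for $h \in H$.
For any tube $\pi: G \x_H S \to G/H$, the formula
\begin{equation}\label{eqn:q}
q(x) ~:=~ \sigma(\pi x)\inv x
\end{equation}
defines an $H$-equivariant retraction onto $S$ of an $H$-invariant neighborhood of $S$.
It preserves each $G$-orbit, and it commutes with maps of tubes over $G/H$.

\begin{prop}\label{prop:slice}
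If $G \x_H S$ is a Toru\'nczyk $G$-space, then $S$ is a Toru\'nczyk $H$-space.
\end{prop}

\begin{proof}
To extend an $H$-map into $S$, induce it to $G$, extend the induced map, restrict, and compose with $q$.
So $S$ is a $\cC(H)$-ANE.

Let $u: W \to S$ be an $H$-map from a test space.
Approximate the induced map by a closed $G$-embedding $v: G \x_H W \to G \x_H S$.
Gauges on $S$ extend uniquely to the tube, so $u' := q \circ v|W$ approximates $u$.
The maps $u'$ and $v$ induce the same closed embedding $W/H \to S/H$.
The group $H_{u'w}$ contains $H_w$ and is conjugate in $G$ to $G_{vw} = H_w$, so it equals $H_w$.
Hence $u'$ is injective, and it is closed because $H$ is compact.
\end{proof}

\section{The approximation property: uniqueness, I}

\subsection{Approximately soft maps}

\begin{defn}
A map $f: X \to Y$ of $\cC$-ANEs is \textbf{approximately soft} if the following holds.
Let $A$ be closed in $Z \in \cC$, let $\eta$ be a gauge on $Z$, and let $a: A \to X$ and $b: Z \to Y$ satisfy $fa = b|A$.
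Then $a$ has an extension $\bar a: Z \to X$ with $d(f\bar a,b) < \eta$.
A compact subgroup $H$ of $G$ is \textbf{good} if each approximately soft $H$-map between Toru\'nczyk $H$-spaces is a near-homeomorphism.
\end{defn}

All compact subgroups will turn out to be good (\ref{thm:near}).

\begin{lem}\label{lem:soft}
Let $f: X \to Y$ be approximately soft.
\begin{enumerate}
\item[(i)] For each open subspace $U$ of $Y$, the restriction $f\inv U \to U$ is approximately soft.
If $U = G \x_H S$, then so is the $H$-map $f\inv S \to S$.
\item[(ii)] The map $f^\sharp$ is approximately soft.
So are the projections $X^\sharp \to X$ and $(X \x J)^\sharp \to X$, for any interval $J$.
\item[(iii)] Each gauge $\eps$ on $Y$ admits a gauge $\delta$ such that, whenever $fa$ is $\delta$-close to $b|A$, the map $a$ has an extension $\bar a$ with $f\bar a$ being $\eps$-close to $b$.
\end{enumerate}
\end{lem}

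\begin{proof}
For (i), shrink $\eta$ below $d(b(\cdot),Y-U)$.
For slices, induce the lifting problem to $G$, solve it with a small gauge, and apply the retraction \eqref{eqn:q}.
For $f^\sharp$, lift the first coordinate of $b$, and perturb the second coordinate off $A$ by Lemma~\ref{lem:perturb}.
For the projections, first extend the remaining coordinates of $a$, and then perturb the $\bH$-coordinate off $A$.
For (iii), extend $fa$ to a map close to $b$ by Corollary~\ref{cor:close}(ii), and lift that map.
\end{proof}

\begin{thm}\label{thm:local}
Let $X$ be a Toru\'nczyk $G$-space.
Let $Y \in \cC$ be a union of open Toru\'nczyk subspaces, and assume that all isotropy groups of $Y$ are good.
Then any approximately soft map $f: X \to Y$ is a near-homeomorphism.
\end{thm}

We improve $f$ over one open subspace at a time.

\begin{lem}\label{lem:modify}
Let $f: X \to Y$ be approximately soft, let $U$ be an open subspace of $Y$, and put $\rho := \min\{1,d(\cdot,Y-U)\}$.
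Let $f_t: f\inv U \to U$ be a homotopy from a homeomorphism $f_0$ to $f$, with $d(f_t,f) \leqslant \frac14 \rho \circ f$.
Define $f'$ to be $f_0$ on $f\inv U$ and $f$ elsewhere.
Then $f'$ is approximately soft.
If $f$ is a homeomorphism over an open subspace $V$, then $f'$ is one over $U \cup V$.
\end{lem}

\begin{proof}
By the estimate, $f_t$ extends by $f$ to a homotopy on $X$ from $f'$ to $f$.
It satisfies $d(f_t,f') \leqslant \rho \circ f'$.
The maps $f$ and $f'$ have the same fibers over $Y-U$.
If $f'(x_i) \to y \in Y-U$, then $d(fx_i,f'x_i) \leqslant \frac14 d(fx_i,y)$ gives $f(x_i) \to y$.
This proves the last assertion.

Let $a,b,\eta$ be a lifting problem for $f'$.
On the closed subspace $C := \{\rho \circ b \geqslant \eta/8\}$, the map $f_0\inv b$ is an exact lift, and it agrees with $a$ on $A \cap C$.
So we may assume $C \subseteq A$.
Apply Lemma~\ref{lem:Borsuk} to the homotopy $f_t a$.
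It gives $b': Z \to Y$ with $b'|A = fa$ and $d(b',b) < \rho \circ b + \eta/8$.
Choose an extension $\bar a$ of $a$ with $d(f\bar a,b') < \eta/8$.
On $C$ we have $f'\bar a = b$.
Off $C$ we have $d(f\bar a,b) < 3\eta/8$ and $\rho \circ f\bar a < \eta/2$, so $d(f'\bar a,b) < \eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By the slice theorem, Lemma~\ref{lem:Milnor}, and Proposition~\ref{prop:open}, there is a locally finite cover $\{U_n\}_{n \geqslant 1}$ of $Y$ such that each $U_n$ is a disjoint union of open Toru\'nczyk tubes $G \x_H S$ with $H$ good.
The preimage of such a tube under any approximately soft map $X \to Y$ is a Toru\'nczyk tube.
By Proposition~\ref{prop:slice} and Lemma~\ref{lem:soft}(i), the map of slices is a near-homeomorphism.
Hence every approximately soft map $X \to Y$ restricts to a near-homeomorphism over each $U_n$.

Let $\eps$ be a $1$-Lipschitz gauge on $Y$, so small that each ball $B(y,\eps(y))$ meets only finitely many $U_n$.
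Starting from $f^0 := f$, Corollary~\ref{cor:close}(i) and Lemma~\ref{lem:modify} give approximately soft maps $f^n$ with the following properties.
The map $f^n$ differs from $f^{n-1}$ only over $U_n$, it is a homeomorphism over $U_1 \cup \cdots \cup U_n$, and $d(f^n,f^{n-1}) \leqslant 2^{-n-3}\eps \circ f^{n-1}$.
Then $d(f^n,f) \leqslant \frac14\eps \circ f$ for all $n$.
Over each ball $B(y,\eps(y))$, both the preimage and the map are eventually independent of $n$.
So the $f^n$ converge to a homeomorphism that is $\eps$-close to $f$.
\end{proof}

\subsection{Telescopes and controlled equivalences}

\begin{defn}
Let $\cV$ be an invariant cover of $Y$.
Points $y_0$ and $y_k$ are \textbf{$k$ steps apart} if there are $y_1,\ldots,y_{k-1}$ such that each pair $\{y_{i-1},y_i\}$ lies in a member of $\cV$.
A map $f: X \to Y$ is a \textbf{$\cV$-equivalence} if there are a map $g: Y \to X$ and homotopies $\alpha: \id_X \simeq gf$ and $\beta: \id_Y \simeq fg$ such that each \textbf{track} $f\alpha(x \x I)$ or $\beta(y \x I)$ lies in a member of $\cV$.
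\end{defn}

\begin{thm}\label{thm:control}
Let $X$ and $Y$ be Toru\'nczyk $G$-spaces such that all closed subgroups of their isotropy groups are good.
Any $\cV$-equivalence $f: X \to Y$ is homotopic to a homeomorphism $\phi$ such that $\phi(x)$ and $f(x)$ are $32$ steps apart for all $x$.
\end{thm}

The proof regroups an infinite mapping telescope in two ways, as in Mather's trick \cite{Mather}; compare \cite{Ferry}.
To stay within $\cC$, we give telescopes the coarse topology and not the quotient topology.

\begin{defn}
Let $a_n: A_n \to A_{n+1}$ for $n \geqslant 0$ be maps of members of $\cC$.
Their \textbf{telescope} is the $G$-set
\[
T ~:=~ \bigsqcup_{n \geqslant 0} A_n \x [n,n+1).
\]
Write $t: T \to [0,\infty)$ for the second coordinate.
Write $\pi_n: \{t<n+1\} \to A_n$ for the first coordinate, followed by the bonding maps up to $A_n$.
We give $T$ the coarsest topology that makes $t$ and all $\pi_n$ continuous.
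\end{defn}

Thus, near a point with $n \leqslant t < n+1$, the topology is determined by $t$ and $\pi_n$, together with $\pi_{n-1}$ where $t<n$.
Increasing $t$ by $s \geqslant 0$, and keeping the coordinates $\pi_n$ that remain defined, gives a continuous semiflow $\Phi_s$ on $T$.
The telescope of the identity maps of $A$ is $A \x [0,\infty)$.

\begin{lem}\label{lem:tel}
If all $A_n$ are $\cC$-ANEs, then so is $T$.
\end{lem}

\begin{proof}
Take closed embeddings $e_n$ of $A_n$ in the unit sphere of $\bH$.
The functions $t$ and $\max\{0,n+1-t\}\, e_n\pi_n$ embed $T$ as a closed subspace of $[0,\infty) \x \prod_n \bH$.
So $T$ has a complete invariant metric.
It is proper, because $t$ is invariant and each $\{t<n+1\}$ maps to a proper space.
Its isotropy groups are those of the $A_n$.
Hence $T \in \cC$.

By Lemma~\ref{lem:Hanner}, it remains to extend a map from a closed subspace $A$ of $Z \in \cC$ into $\{n-1<t<n+1\}$, where $n \geqslant 1$.
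Such a map consists of $t: A \to (n-1,n+1)$ and $b: A \to A_n$ and $c: A \cap \{t<n\} \to A_{n-1}$ with $a_{n-1}c = b$.
After shrinking $Z$, extend $t$ and $b$ over $Z$, and put $U := \{t<n\}$.
Extend $c$ over a neighborhood $N$ of $A \cap U$ that is closed in $U$.
We can take $N$ so small that, on it,
\[
d(a_{n-1}c,b) < n-t \quad\text{and}\quad d(\cdot,A) < n-t.
\]
Then $A \cup N$ is closed in $Z$, and $b|A$ and $a_{n-1}c$ combine to a continuous map on it.
Extend this to a map $b'$ on a neighborhood.
Choose $\mu: U \to I$ equal to $1$ on $A \cap U$ and to $0$ off $N$.
Put $t' := n-\mu\cdot(n-t)$ on $U$, and $t' := t$ elsewhere.
Then $t'$ is continuous and $\{t'<n\} \subseteq N$, so $(t',b',c)$ is the desired extension.
\end{proof}

For $p \in \{0,1\}$, let $T_p$ be the telescope of $A_p \to A_{p+2} \to A_{p+4} \to \cdots$.
The \textbf{collapse} $c_p: T \to T_p$ is the continuous map given, for $0 \leqslant u < 1$, by
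\[
(z,\,2k+p+u) \mapsto (z,\,k+u) \quad\text{and}\quad (z,\,2k+p-1+u) \mapsto (a_{2k+p-1}(z),\,k).
\]

\begin{lem}\label{lem:collapse}
If all $A_n$ are $\cC$-ANEs, then $c_p$ is approximately soft.
\end{lem}

\begin{proof}
For $0<\delta<1$, define $s_\delta: T_p \to T$ by
\[
s_\delta(z,\,k+u) ~:=~ \Phi_{\theta}(z,\,2k+p+u) \quad\text{with}\quad \theta := \max\{0,(u-1+\delta)/\delta\}.
\]
Its time coordinate tends to $2k+p+2$ as $u \to 1$, so that coordinate is continuous, jointly with $\delta$.
For $n = 2k+p$ or $2k+p+1$, the map $\pi_n s_\delta$ factors through the coordinate $\pi_k$ of $T_p$ wherever it is defined.
So $s_\delta$ is continuous, jointly with $\delta$.

For $y \in T_p$, write $\Phi_{[0,\delta]}(y)$ for its flow segment of duration $\delta$.
It contains $c_p s_\delta(y)$.
For $x \in T$, the point $s_\delta c_p(x)$ is reached from $x$ by flowing forward, for a time that is continuous in $(x,\delta)$.
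The collapse sends this path into $\Phi_{[0,\delta]}(c_p x)$.

Given a lifting problem $a,b,\eta$, choose a continuous $\delta: Z \to (0,1)$ such that $\Phi_{[0,\delta(z)]}(bz)$ lies in $B(bz,\eta(z))$.
Then $z \mapsto s_{\delta(z)}(bz)$ lifts $b$ to within $\eta$.
On $A$ it is homotopic to $a$ through such lifts.
Now apply Lemma~\ref{lem:Borsuk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Write $\Tel(a)$ for the telescope of $a,a,a,\ldots$ and $\Tel(a,a')$ for that of $a,a',a,a',\ldots$.
Extend $\alpha$ and $\beta$ to be constant in time outside $I$, giving maps $X \x \R \to X$ and $Y \x \R \to Y$.
Put $i_s(z) := (z,s)$.
There is a shear
\[
\Tel(i_0,\alpha) \longrightarrow \Tel(i_1,\alpha) ~;\quad (x,\,r,\,n+u) \longmapsto (x,\ r+\max\{0,1-2u\},\ n+u)
\]
on the odd cylinders $X \x \R \x [n,n+1)$, extended by the identity on the even ones.
It carries $i_0$ to $i_1$ at the start of each odd cylinder, and it is the identity on the second half.
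So it is a homeomorphism.
The same holds for $\beta$.
Projections, collapses, and shears now form a zigzag
\begin{multline*}
X \longleftarrow \Tel(\id_X) \longleftarrow \Tel(i_0,\alpha) \cong \Tel(i_1,\alpha) \longrightarrow \Tel(gf) \longleftarrow \Tel(f,g)\\
\longrightarrow \Tel(fg) \longleftarrow \Tel(i_1,\beta) \cong \Tel(i_0,\beta) \longrightarrow \Tel(\id_Y) \longrightarrow Y.
\end{multline*}
Replace each telescope by its stabilization.
All spaces are then Toru\'nczyk $G$-spaces (\ref{lem:tel}, \ref{thm:exist}) with good isotropy groups.
All eight arrows are approximately soft (\ref{lem:collapse}, \ref{lem:soft}).
By Theorem~\ref{thm:local}, they are near-homeomorphisms.

To keep control, define maps $\lambda$ from $X$, $X \x \R$, $Y$, $Y \x \R$ to $Y$ as $f$, $f \circ \pr$, $\id$, $\pr$, respectively.
For each bonding map $a$ that occurs above, $\lambda(z)$ and $\lambda(az)$ are one step apart, by the hypothesis on tracks.
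On each stabilized telescope define a function, not necessarily continuous, by $\lambda((z,t),v) := \lambda(z)$.
The shears preserve $\lambda$, and each arrow changes it by at most one step.
The sets
\[
\{n-1<t<n+1\} \cap (\lambda\pi_n)\inv V \qquad (n \geqslant 0,\ V \in \cV)
\]
form an invariant cover, and any two values of $\lambda$ on one of them are three steps apart.
On $X$ and $Y$, use the cover $\lambda\inv\cV$.
So each arrow can be approximated by a homeomorphism that changes $\lambda$ by at most four steps.
Composing along the zigzag gives a homeomorphism $\phi: X \to Y$ with $\phi(x)$ and $f(x)$ being $32$ steps apart.

By Corollary~\ref{cor:close}(i), we may take each homeomorphism homotopic to the arrow it replaces.
Map $X$ into each telescope at time $0$, by the identity up to $\Tel(f,g)$ and by $f$ after it.
Use a fixed embedding $X \to \bE$ as the stabilizing coordinate.
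Together with $\id_X$ and $f$ at the two ends, these maps commute with the zigzag.
Hence $\phi \simeq f$.
\end{proof}

\section{The approximation property: uniqueness, II}

It remains to cross the fixed set of a compact group.
The idea of matching the singular sets first, and then extending with control that improves near them, is familiar from the work on Hilbert cubes \cite{WW,SW}.
Without local compactness, we must also keep distant points from being sent close to the fixed set.

\begin{thm}\label{thm:near}
Every compact subgroup of $G$ is good.
\end{thm}

Two lemmas provide this separation.
In both, $G$ is compact and $Y$ is a Toru\'nczyk $G$-space with nonempty fixed set $E := Y^G$.
We shall use the following observation.

\begin{rem}\label{rem:stable}
Suppose the image of $u: W \to Y$ has closure $C$ disjoint from $E$.
Then so does the image of any map $u'$ that is close to $u$ for the gauge $\frac12\min\{1,\ d(\cdot,E)+d(\cdot,C)\}$.
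Indeed, if $u'(w_i) \to y \in E$, then $d(u'w_i,uw_i) \leqslant \frac12 d(uw_i,y)$ forces $u(w_i) \to y$.
\end{rem}

\begin{lem}\label{lem:off}
If $W \in \cC$ has no fixed points, then any map $u: W \to Y$ is approximable by maps whose image has closure disjoint from $E$.
\end{lem}

\begin{proof}
If $W$ is a test space, take closed embeddings.
This settles the general case.

In the discrete case, regard $Y$ as a closed subspace of $\bH \in \cC$, with a retraction $r: O \to Y$ of an open neighborhood.
Take an embedding $e: W \to \bH-\bH^G$.
By the Peter--Weyl theorem, there are finite-dimensional subrepresentations $\bH_0 \subseteq \bH_1 \subseteq \cdots$ with dense union.
Interpolate linearly between their orthogonal projections to obtain $Q_t$ for $t \geqslant 0$.
The space
\[
K ~:=~ \{ (v,v',t) \in O \x (\bH-\bH^G) \x [0,\infty) \mid v,v' \in \bH_{\lfloor t \rfloor+1} \}
\]
is a locally compact member of $\cC$ without fixed points.
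For a large enough continuous function $\tau$ on $W$, the formula $(Q_\tau u, Q_\tau e, \tau)$ defines a map $W \to K$ whose composite with $r \circ \pr_1$ is as close to $u$ as we wish.
So it suffices to treat maps $K \to Y$.

Choose a proper function $p: K \to [0,\infty)$.
Then $K$ is the union of the two closed test spaces $\bigsqcup_i p\inv[2i,2i+1]$ and $\bigsqcup_i p\inv[2i+1,2i+2]$.
Approximate by a closed embedding on the first, and extend over $K$ by Corollary~\ref{cor:close}(ii).
Then do the same on the second, so closely that Remark~\ref{rem:stable} applies to the first.
\end{proof}

\begin{lem}\label{lem:push}
Let $u: Z \to Y$ with $Z \in \cC$, and let $\psi: Z \to I$ be continuous and zero on $Z^G$.
Then $u$ is approximable by maps $u'$ such that $d(u',u) \leqslant \psi$ and such that $\psi(z_i) \to 0$ whenever $u'(z_i)$ converges to a point of $E$.
\end{lem}

\begin{proof}
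Let $\eps$ be a $1$-Lipschitz gauge on $Y$.
For $n \geqslant 0$, put
\[
Z_n := \psi\inv[2^{-n-1},2^{-n}] \quad\text{and}\quad N_n := \psi\inv(2^{-n-2},2^{-n+1}).
\]
Start from $u_{-1} := u$.
Obtain $u_n$ from $u_{n-1}$ by applying Lemma~\ref{lem:off} on $Z_n$ and extending by Corollary~\ref{cor:close}(ii), with no change outside $N_n$ and with $d(u_n,u_{n-1}) \leqslant 2^{-n-4}\eps \circ u_{n-1}$.
By Remark~\ref{rem:stable}, we can arrange that $u_n(Z_0 \cup \cdots \cup Z_n)$ has closure disjoint from $E$.
Each point $z$ is moved at most three times, each time by less than $\psi(z)/4$.
So the limit $u'$ is continuous, satisfies $d(u',u) \leqslant \psi$, and is $\eps$-close to $u$.
On $\{\psi \geqslant 2^{-n-1}\}$ it equals $u_{n+1}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
We induct on the dimension of the subgroup and then on its number of components.
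After renaming, $G$ is compact and all of its proper closed subgroups are good.
Let $f: X \to Y$ be an approximately soft map of Toru\'nczyk $G$-spaces.
Put $F := X^G$ and $E := Y^G$.
If $E$ is empty, then Theorem~\ref{thm:local} applies.
So assume that $E \neq \emptyset$, whence $G \in \cF$.
Below, \emph{close} and \emph{small} refer to gauges on $Y$.
There are finitely many steps, and each can be done within any prescribed gauge if the preceding ones are done closely enough.

\smallskip\noindent\emph{Step 1: the fixed sets.}
Apply the definitions to spaces with trivial action.
This shows that $F$ and $E$ are nonequivariant Toru\'nczyk spaces and that $f|F$ is approximately soft.
By Lemma~\ref{lem:soft}(iii) and Corollary~\ref{cor:close}(i), the map $f|F$ is a fine homotopy equivalence.
By Theorem~\ref{thm:classical}, there is a homeomorphism $h: F \to E$ close to $f|F$.

\smallskip\noindent\emph{Step 2: the maps.}
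By Corollary~\ref{cor:close}(ii), extend $h$ to $f_1: X \to Y$ close to $f$.
By Lemma~\ref{lem:soft}(iii), extend $h\inv$ to $g_1: Y \to X$ with $fg_1$ close to $\id_Y$.
Apply Lemma~\ref{lem:push} to $f_1$ with $\psi(x) := \min\{1,d(x,g_1f_1x)\}$, and to $g_1$ with $\psi(y) := \min\{1,d(y,f_1g_1y)\}$.
We obtain extensions $f'$ of $h$ and $g'$ of $h\inv$, with $f'$ close to $f$ and $fg'$ close to $\id_Y$.
For all $x \in F$, they satisfy
\begin{equation}\label{eqn:maps}
f'(x_i) \to h(x) \implies x_i \to x \qquad\text{and}\qquad g'(y_i) \to x \implies y_i \to h(x).
\end{equation}
Indeed, if $f'(x_i) \to h(x)$, then $\psi(x_i) \to 0$, so $f_1(x_i) \to h(x)$.
Then $g_1f_1(x_i) \to x$, and so $x_i \to x$.
The other implication is symmetric.

\smallskip\noindent\emph{Step 3: the homotopies.}
By Corollary~\ref{cor:close}(i), there is a homotopy $\beta_1: \id_Y \simeq f'g'$ that has small tracks and is stationary on $E$.
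Apply Lemma~\ref{lem:soft}(iii) to the pair $(X \x I,\ X \x \partial I \cup F \x I)$ with $b := f \circ \pr$.
It gives a homotopy $\alpha_1: \id_X \simeq g'f'$, stationary on $F$, such that $f\alpha_1$ and hence $f'\alpha_1$ have small tracks.
Now apply Lemma~\ref{lem:push} to $\alpha_1$ with
\[
\psi(x,t) ~:=~ \min\{1,\ d(\alpha_1(x,t),x),\ d(\alpha_1(x,t),g'f'x)\},
\]
and likewise to $\beta_1$.
The resulting homotopies $\alpha$ and $\beta$ have the same ends and are stationary on the fixed sets.
The tracks of $f'\alpha$ and $\beta$ are still small.
For all $x \in F$ and $y \in E$,
\begin{equation}\label{eqn:homotopies}
\alpha(x_i,t_i) \to x \implies x_i \to x \qquad\text{and}\qquad \beta(y_i,t_i) \to y \implies y_i \to y.
\end{equation}
Indeed, in the first case $\psi(x_i,t_i) \to 0$ and $\alpha_1(x_i,t_i) \to x$.
So each subsequence has a further subsequence along which $x_i \to x$ or $g'f'(x_i) \to x$.
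The second alternative implies the first, by \eqref{eqn:maps}.
The argument for $\beta$ is the same.

\smallskip\noindent\emph{Step 4: the cover.}
Put $X_0 := X-F$ and $Y_0 := Y-E$.
By \eqref{eqn:maps} and \eqref{eqn:homotopies} for constant sequences, $f',g',\alpha,\beta$ restrict to a homotopy equivalence of $X_0$ with $Y_0$.
Choose a small gauge $\gamma$ on $Y$.
Let $\cV$ consist of the sets
\[
\bigcup_{y \in T} B\bigl(y,\ \min\{\gamma(y),\tfrac12 d(y,E)\}\bigr),
\]
where $T$ runs over the tracks $f'\alpha(x \x I)$ with $x \in X_0$ and $\beta(y \x I)$ with $y \in Y_0$.
This is an invariant cover of $Y_0$ by small sets, and $f'|X_0$ is a $\cV$-equivalence.

We claim that, if some points of sets $V_i \in \cV$ converge to $y \in E$, then each neighborhood of $y$ contains almost all $V_i$.
By the choice of radii, some points of the underlying tracks converge to $y$.
By \eqref{eqn:maps} and \eqref{eqn:homotopies}, the points that index these tracks converge to $h\inv(y)$ or to $y$, respectively.
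The homotopies are stationary there and $I$ is compact, so the whole tracks converge to $y$.
Then the radii tend to $0$, which proves the claim.
By induction on $k$, if $y_i$ and $y_i'$ are $k$ steps apart and $y_i \to y \in E$, then $y_i' \to y$.

\smallskip\noindent\emph{Step 5: the homeomorphism.}
By Proposition~\ref{prop:open}, $X_0$ and $Y_0$ are Toru\'nczyk $G$-spaces, and their isotropy groups are proper subgroups.
So Theorem~\ref{thm:control} gives a homeomorphism $\phi_0: X_0 \to Y_0$ with $\phi_0(x)$ and $f'(x)$ being $32$ steps apart.
For $x_i \in X_0$ and $x \in F$, Step 4 and \eqref{eqn:maps} give
\[
\phi_0(x_i) \to h(x) \iff f'(x_i) \to h(x) \iff x_i \to x.
\]
Hence $\phi := \phi_0 \cup h$ is a homeomorphism $X \to Y$.
The members of $\cV$ are small and the number $32$ does not depend on any choice, so $\phi$ is close to $f$.
\end{proof}

The hypotheses of goodness can now be dropped from Theorems \ref{thm:local} and~\ref{thm:control}.
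Call $X \in \cC$ an \textbf{$\bE$-manifold} if it is a union of open subspaces that are $G$-homeomorphic to open subspaces of $\bE$.
We arrive at the characterization.
For $G=1$ it is due to Toru\'nczyk \cite{Tor81}, and part (c) goes back to Henderson \cite{Henderson}.

\begin{thm}\label{thm:main}
Let $G$ be a second-countable Lie group.
Let $\cF$ be any conjugation-invariant set of compact subgroups.
Let $\kappa$ be an infinite cardinal.
For $X \in \cC$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is an $\bE$-manifold.
\item[(b)] $X$ is a $\cC$-ANE, and each $G$-map from a member of $\cC$ to $X$ is approximable by closed $G$-embeddings.
\item[(c)] $X$ is $G$-homeomorphic to an invariant open subset of $\bE$.
\end{enumerate}
If $\kappa = \aleph_0$ and $\cF = \cpt$, then in {\rm(b)} it suffices to consider maps from countable disjoint unions of members of $\cC$ that have compact orbit space.
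\end{thm}

\begin{proof}
Clearly (c) implies (a).

Assume (a).
By Theorem~\ref{thm:exist} and Proposition~\ref{prop:open}, $X$ is a union of open Toru\'nczyk subspaces.
So it is a $\cC$-ANE by Lemma~\ref{lem:Hanner}.
By Lemma~\ref{lem:soft}(ii) and Theorem~\ref{thm:local}, the projection $X^\sharp \to X$ is a near-homeomorphism.
Thus $X \cong X^\sharp$, which satisfies (b) by Theorem~\ref{thm:exist}.

Finally, let $X$ be a Toru\'nczyk $G$-space, in either case of Definition~\ref{defn:Tor}.
Lemma~\ref{lem:embed} gives a map $X \to \bE$.
Let $T$ be the telescope of $X \to \bE = \bE = \cdots$.
By Theorem~\ref{thm:local}, the approximately soft maps
\[
T^\sharp \xrightarrow{~c_1^\sharp~} (\bE \x [0,\infty))^\sharp \longrightarrow \bE \qquad\text{and}\qquad (X \x [0,1))^\sharp \longrightarrow X
\]
are near-homeomorphisms.
As $(X \x [0,1))^\sharp$ is open in $T^\sharp$, we obtain (c).
\end{proof}

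The next theorem extends those of Henderson--Schori \cite{HS} and Ferry \cite{Ferry}.

\begin{thm}\label{thm:classify}
Any $G$-homotopy equivalence $f: X \to Y$ of $\bE$-manifolds is $G$-homotopic to a $G$-homeomorphism $\phi$.
If $f$ is a $\cV$-equivalence for an invariant cover $\cV$, then $\phi(x)$ and $f(x)$ can be taken $32$ steps apart for all $x$.
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:main}, \ref{thm:near}, and~\ref{thm:control}.
For the first assertion, take $\cV = \{Y\}$.
\end{proof}

\begin{cor}\label{cor:model}
A space $X \in \cC$ is $G$-homeomorphic to $\bE$ if and only if it is a $\cC$-AE and a Toru\'nczyk $G$-space.
If $G$ is compact and $\cF = \cpt$, then the same conditions characterize $\bH$.
\end{cor}

\begin{proof}
The models satisfy the conditions by Theorem~\ref{thm:exist}.
Any two $\cC$-AEs are $G$-homotopy equivalent, so Theorems \ref{thm:main} and~\ref{thm:classify} apply.
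\end{proof}

Here is the equivariant form of Toru\'nczyk's factor theorem \cite{Tor74}.

\begin{cor}
Let $\cF = \cpt$.
A space $X \in \cC$ is a $\cC$-ANE if and only if $X \x \bH$ is an $\bE$-manifold.
Two $\cC$-ANEs are $G$-homotopy equivalent if and only if their products with $\bH$ are $G$-homeomorphic.
\end{cor}

\begin{proof}
The space $X$ is a deformation retract of $X \x \bH \in \cC$.
Now use Theorems \ref{thm:exist}, \ref{thm:main}, and~\ref{thm:classify}.
\end{proof}

Being an $\bE$-manifold is a form of local linearity.

\begin{cor}
A space $X \in \cC$ is an $\bE$-manifold if and only if each point $x$ has a slice that is $G_x$-homeomorphic to the space of vectors in $L^2(G_x;\ell_2(\kappa))$ with isotropy group in $\cF$.
\end{cor}

\begin{proof}
Let $X$ be an $\bE$-manifold.
By Propositions \ref{prop:open} and~\ref{prop:slice}, a slice at $x$ is a Toru\'nczyk $G_x$-space.
By Theorem~\ref{thm:main}, it is open in the model for $G_x$, where $x$ becomes a fixed vector.
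Pass to a small ball about that vector.
Translation and radial expansion preserve isotropy groups, and they identify this smaller slice with the stated space.

Conversely, $G/G_x$ embeds in $\bE$ by Lemma~\ref{lem:embed}.
Applied to $\bE$ at that orbit, the first part shows that a tube with the stated slice is $G$-homeomorphic to an open subspace of $\bE$.
\end{proof}

We finish with a topological classification of linear actions, for which the freedom in $\cF$ is needed.
For compact $G$, a \textbf{Hilbert universe} of weight $\kappa$ is an orthogonal representation on a Hilbert space that contains the trivial representation, and in which each irreducible representation that occurs has multiplicity $\kappa$.

\begin{cor}
Let $G$ be a compact Lie group.
Two Hilbert universes of the same weight are $G$-homeomorphic if and only if they have the same set of isotropy groups.
\end{cor}

\begin{proof}
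Necessity is clear.
Let $\bU$ be a Hilbert universe, and let $\cF$ be its set of isotropy groups.
Then $\bU \in \cC$, and $\bU$ is an orthogonal sum of countably many copies of itself.
We show that $\bU \cong \bE$.

Let $W \in \cC$, and let $H$ run over the countably many conjugacy classes in $\cF$.
By the slice theorem and Lemma~\ref{lem:Milnor}, the orbits of type $G/H$ are covered by countably many open subspaces of $W$, each of which maps to $G/H \subseteq \bU$.
Multiply each of these maps by a function whose cozero set is its domain, and place the products in distinct summands of $\bU$.
If the functions are small enough, the sum is a bounded map $e_1$ that preserves isotropy groups.
Let $e_2$ be a closed embedding of $W/G$ in the unit sphere of the fixed subspace of one more summand.
Since $G$ is compact, $(e_1+e_2)/\|e_1+e_2\|$ is a closed embedding of $W$ in the unit sphere of $\bU$.

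So Lemma~\ref{lem:embed} holds with $\bU$ in place of $\bH$, and hence so does Lemma~\ref{lem:perturb}.
The last two paragraphs of the proof of Theorem~\ref{thm:exist} then show that $\bU$ is a $\cC$-AE and a Toru\'nczyk $G$-space.
By Corollary~\ref{cor:model}, $\bU \cong \bE$.
\end{proof}

\end{document}
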